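\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\la}{\operatorname{la}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{A Density Threshold for the Linear Arboricity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of maximum degree $\Delta$ cannot be partitioned into fewer than
$\ceil{\Delta/2}$ linear forests, and the Linear Arboricity Conjecture (LAC)
says that $\ceil{(\Delta+1)/2}$ are always enough. Truszczy\'nski conjectured
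that the lower bound is attained whenever $\Delta$ exceeds twice the arboricity.

We prove that this threshold is asymptotically correct. If $\Delta$ is large and
the maximum average degree is at most $\Delta-2\Delta^{8/9}$, then the linear
arboricity is exactly $\ceil{\Delta/2}$. Earlier methods gave LAC for maximum
average degree up to about $2\Delta/3$, and the coefficient of $\Delta$ in our
condition is best possible. The result extends to forests of any fixed maximum
degree, and it determines asymptotically the degree threshold on every surface.

The optimal partition can be computed in expected polynomial time.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A \emph{linear forest} is a disjoint
union of paths, and the \emph{linear arboricity} $\la(G)$ is the least number of
linear forests into which $E(G)$ can be partitioned. A linear forest contains at
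most two edges at each vertex, so $\la(G)\ge\ceil{\Delta/2}$, where $\Delta$ is
the maximum degree. The inequality is strict for regular graphs of positive even
degree, since every path has ends. Akiyama, Exoo and Harary~\cite{AEH} proposed
that the excess is never larger than in this example.

\begin{conjecture}[LAC]\label{con:lac}
Every graph $G$ satisfies $\la(G)\le\ceil{(\Delta+1)/2}$.
\end{conjecture}

Alon~\cite{Alon} proved that $\la(G)\le(1/2+o(1))\Delta$. The error term was
reduced by Ferber, Fox and Jain~\cite{FFJ}, and then to $3\sqrt\Delta\log^4\Delta$
by Lang and Postle~\cite{LP}. Christoph et al.~\cite{CDG} obtained the error term
$O(\log n)$ for graphs with $n$ vertices. The conjecture itself is known for
special classes, among them planar graphs~\cite{Wu,WW}, graphs of large minimum
degree relative to their order~\cite{GS}, and binomial random graphs~\cite{DK}.

Our subject is the question of when the trivial lower bound is the exact value.
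Cygan, Kowalik and Lu\v{z}ar~\cite{CKL} showed that this is so for planar graphs
with $\Delta\ge9$. One expects that only the density of the graph matters here.
Let $a(G)$ be the arboricity of $G$, and for $d\ge2$ let $a_d(G)$ be the least
number of forests of maximum degree at most $d$ that partition $E(G)$. Thus
$a_2(G)=\la(G)$. Truszczy\'nski~\cite{Tr} made the following conjecture.

\begin{conjecture}[Truszczy\'nski]\label{con:tr}
If $d\ge2$ and $a(G)\ne\Delta/d$, then $a_d(G)=\max\{\ceil{\Delta/d},a(G)\}$.
In particular, $\la(G)=\ceil{\Delta/2}$ whenever $\Delta>2a(G)$.
\end{conjecture}

It was originally stated for multigraphs. Wdowinski~\cite{Wd2} disproved that
version, and showed that for simple graphs the formula holds up to a factor
$1+o(1)$.

Let $\mad(G)$ denote the largest average degree of a subgraph of $G$. It is less
than $2a(G)$ and at most $\Delta$. Our main result says that the trivial lower
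bound is exact unless some subgraph is nearly $\Delta$-regular.

\begin{theorem}\label{thm:main}
There is a constant $\Delta_0$ such that every graph $G$ of maximum degree
$\Delta\ge\Delta_0$ with $\mad(G)\le\Delta-2\Delta^{8/9}$ satisfies
$\la(G)=\ceil{\Delta/2}$.
\end{theorem}

The same proof confirms Conjecture~\ref{con:tr} whenever the degree term is large
and exceeds the arboricity by a lower-order amount.

\begin{theorem}\label{thm:d}
For every $d\ge2$ there is a constant $\Delta_0(d)$ such that every graph $G$ of
maximum degree $\Delta\ge\Delta_0(d)$ with $a(G)\le\Delta/d-\Delta^{8/9}$
satisfies $a_d(G)=\ceil{\Delta/d}$.
\end{theorem}

Define the \emph{threshold} of a class of graphs to be the least $D$ such that
$\la(G)=\ceil{\Delta/2}$ for all its members with $\Delta\ge D$. By~\cite{CKL},
the threshold of planar graphs is at most $9$. The next statement gives both an
upper and a lower bound.

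\begin{corollary}\label{cor:thr}
The threshold of the graphs of arboricity at most $a$ is $2a+O(a^{8/9})$. The
threshold of the graphs embeddable in a given surface of Euler genus $g\ge1$ is
$\sqrt{6g}+O(g^{4/9})$.
\end{corollary}

The closest earlier results are as follows. Chen, Hao and Yu~\cite{CHY1} proved
that $\la(G)=\ceil{\Delta/2}$ for $k$-degenerate graphs with $\Delta\ge2k^2-k$;
see Basavaraju et al.~\cite{BBFP} for $k\le3$. Wdowinski~\cite{Wd1} proved LAC for
$\Delta\ge4\ceil{\mad(G)/2}-2$, that is, for $\mad(G)$ up to about $\Delta/2$.
Chen, Hao and Yu~\cite{CHY2} then showed that two pseudoforests of maximum degree
$3$ can be partitioned into three linear forests. This gives LAC for
$k$-degenerate graphs with $\Delta\ge3k-1$, and it reaches $\mad(G)\approx2\Delta/3$.
On surfaces, Wu~\cite{WuS} bounded the threshold by about $3\sqrt{6g}$.

We do not settle Conjecture~\ref{con:lac} or Conjecture~\ref{con:tr} in full, and
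our constant $\Delta_0$ is far too large to say anything about planar graphs. The
term $2\Delta^{8/9}$ is presumably not optimal. However, adding a disjoint star
turns Theorem~\ref{thm:main} into the bound $\la(G)\le\Delta/2+O(\Delta^{8/9})$
for all graphs, so reducing this term to $O(\sqrt\Delta)$ would also improve
on~\cite{LP}.

\paragraph{Computational Complexity Perspective.}
Computing the linear arboricity is NP-hard in general~\cite{Pe}. For the graphs
considered here the value is given by a formula, and an optimal partition can be
found efficiently.

\begin{theorem}\label{thm:alg}
For each fixed $d\ge2$, the partitions promised by Theorems~\ref{thm:main}
and~\ref{thm:d} can be found by a randomized algorithm in expected polynomial
time.
\end{theorem}

\paragraph{Preliminaries.}
An arc $uv$ has tail $u$ and head $v$. For a set $F$ of arcs, $\deg^-_F(v)$ and
$\deg^+_F(v)$ are the numbers of arcs of $F$ that enter and leave $v$. An
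\emph{ordered graph} is a graph with a linear order on its vertices. An edge
joining $v$ to an earlier vertex is a \emph{back edge of $v$}. The symbol $[\varphi]$
stands for $1$ if the statement $\varphi$ holds and for $0$ if it does not.

We use four standard facts.
\begin{itemize}
\item \emph{Hakimi's theorem}~\cite{Ha}. Every graph $G$ has an orientation with
all indegrees at most $\ceil{\mad(G)/2}$.
\item \emph{Vizing's extension lemma} (see~\cite[Section~28.1]{Sch}). Let $w$ be
a vertex of a simple graph $H$ such that $w$ and all its neighbors have degree at
most $t$, and at most one neighbor has degree exactly $t$. If $H-w$ has a proper
$t$-edge-coloring, then so does $H$.
\item \emph{Hoeffding's inequality} (see~\cite{AS}). If $X$ is a sum of at most
$N$ independent $0/1$ variables and $z>0$, then
$\Pr(|X-\Ex X|>z)\le2\exp(-2z^2/N)$.
\item \emph{The Local Lemma} (see~\cite{AS}). Suppose that each of finitely many
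events has probability at most $\pi$ and is mutually independent of all but at
most $D$ of the others. If $e\pi(D+1)\le1$, then with positive probability none
of them occurs.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

Theorems~\ref{thm:main} and~\ref{thm:d} are special cases of one statement about
oriented graphs.

\begin{proposition}\label{prop:main}
For every $d\ge2$ there is $k_0$ such that the following holds for all integers
$k\ge k_0$. If $G$ has maximum degree at most $dk$ and has an orientation with all
indegrees at most $k-k^{8/9}$, then $a_d(G)\le k$.
\end{proposition}

Indeed, let $k=\ceil{\Delta/d}$, which is a lower bound on $a_d(G)$. In
Theorem~\ref{thm:main} we have $d=2$, and Hakimi's theorem gives indegrees at most
$\Delta/2-\Delta^{8/9}+1$. This is at most $k-k^{8/9}$ for large $\Delta$. In
Theorem~\ref{thm:d}, orienting each of the $a(G)$ forests away from a set of roots
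gives indegrees at most $a(G)\le k-k^{8/9}$.

One step of the proof resembles the scheme of~\cite{CKL}. There, a minimal counterexample is
recolored at a vertex with neighbors of small degree, and discharging shows that
such a vertex exists. Section~\ref{sec:min} gives a recoloring step of this kind.
When $\mad(G)$ is close to $\Delta$, however, the step need not apply anywhere in
$G$. In Section~\ref{sec:prop} we therefore find
routes that lead to the vertices of small degree, and use
them to cut $G$ into subgraphs to which the step always applies. The same routes
let us make the degrees in these subgraphs exactly right, so that no color is
wasted.

The other main ingredient is a random labeling of the vertices, with arcs running
between consecutive labels. This device comes from the proofs of approximate
versions of LAC~\cite{AS,FFJ}.

\subsection{A minimal ordered graph without a good coloring}\label{sec:min}

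Fix $d\ge2$ and $t\ge1$. An ordered graph is \emph{$t$-light} if its maximum
degree is at most $dt$ and every vertex has at most $t-1$ back edges. A coloring
of its edges with $t$ colors is \emph{good} if at every vertex each color occurs
at most $d$ times and the back edges have distinct colors. Every color class of a
good coloring is a forest, because the last vertex of a monochromatic cycle would
have two back edges of the same color.

The next lemma is a tool, obtained by combining known devices. Vertex splitting
is used in~\cite{HK,Wd1}, and the vertex $u$ below is what~\cite{BBFP} calls a
pivot.

\begin{lemma}\label{lem:light}
Every $t$-light ordered graph has a good coloring.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample with the fewest edges. Let $u$ be the last vertex that
has a later neighbor, and let $x$ be such a neighbor. By the choice of $u$, every
later neighbor of $u$ is incident only with its own back edges, so it has degree
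at most $t-1$.

Take a good coloring of $H-ux$. Fewer than $dt$ edges at $u$ are colored, so some
color $\alpha$ occurs at most $d-1$ times at $u$. Split each vertex $v$ into copies
$v^1,\dots,v^d$ as follows. For each color, list the edges of that color at $v$,
beginning with the back edge of $v$ if there is one, and attach the $j$-th edge of
the list to $v^j$. The result is a properly $t$-edge-colored simple graph in which
all back edges of $v$ are attached to $v^1$. The color $\alpha$ is missing at
$u^d$, so $u^d$ has degree at most $t-1$.

Add the edge $u^dx^1$ and call the resulting simple graph $H'$. In $H'$ the vertex
$u^d$ has degree at most $t$. Since $d\ge2$, each of its neighbors is a copy of a
later neighbor of $u$, and hence has degree at most $t-1$. The graph $H'-u^d$ is
properly $t$-edge-colored, so by Vizing's extension lemma $H'$ has a proper
$t$-edge-coloring.

Merge the copies of each vertex again. Each color occurs at most $d$ times at each
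vertex $v$. The back edges of $v$ have distinct colors, as they all meet $v^1$.
This is a good coloring of $H$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

We will correct degrees with the following observation.

\begin{lemma}\label{lem:sweep}
Let $F$ be a set of arcs with no directed cycle, and let $X$ be a set of vertices
containing the tails of all these arcs. For $v\in X$ let $b(v)$ be an integer with
$\deg^-_F(v)\le b(v)\le\deg^+_F(v)$. Then there is $S\subseteq F$ such that each
$v\in X$ is incident with exactly $b(v)$ arcs of $S$.
\end{lemma}

\begin{proof}
Visit the vertices of $X$ in a topological order of $F$, and at each vertex decide
which of the arcs leaving it belong to $S$. When we reach $v$, all arcs entering
$v$ have been decided. If $s$ of them are in $S$, then
$0\le b(v)-s\le\deg^+_F(v)$, so we can put exactly $b(v)-s$ of the arcs leaving $v$
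into $S$.
\end{proof}

Fix $d$, and assume throughout that $k$ is sufficiently large in terms of $d$. Put
\[
\sigma=\ceil{k^{8/9}},\qquad m=\ceil{8k/\sigma}+1,\qquad r=\ceil{k^{1/4}},\qquad
\gamma=\frac{\sigma}{32dk},\qquad h=\frac12-\gamma .
\]
Then $m\le9k^{1/9}$, and therefore
\begin{equation}\label{eq:par}
\frac{k}{m-1}\le\frac{\sigma}{8},\qquad
\frac{km}{r}\le9k^{31/36}\le\frac{\sigma}{8},\qquad
\frac{r}{4m^2}\ge\frac{k^{1/36}}{324}.
\end{equation}
We divide the $k$ colors into $r$ \emph{groups}. Let $k_j=\floor{jk/r}$ for
$0\le j\le r$, and give group $i$ exactly $\tau_i=k_i-k_{i-1}>k/r-1$ colors. Our
goal is to partition $G$ into subgraphs $G_1,\dots,G_r$ such that $G_i$ is
$\tau_i$-light in some order of the vertices. Lemma~\ref{lem:light} then yields
$\tau_1+\dots+\tau_r=k$ forests of maximum degree at most $d$.

\paragraph{Initial orientation.}
Orient $G$ with all indegrees at most $k-\sigma$. Call its vertices \emph{inner},
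and add arcs from inner vertices to new vertices of degree $1$ until every inner
vertex has degree exactly $dk$. It is enough to partition this larger graph, which
we again call $G$. All indegrees are still at most $k-\sigma$, and the tail of
every arc is inner.

Delete directed cycles, one at a time, until none is left. Let $C$ be the set of
deleted arcs and let $R$ be the set of remaining arcs. For a vertex $v$ write
\[
c=\deg^-_C(v)=\deg^+_C(v),\qquad p=\deg^-_R(v),\qquad q=\deg^+_R(v).
\]
These numbers, and several others below, depend on $v$; the vertex will always be
clear from the context. We have $c+p\le k-\sigma$. If $v$ is inner, then
$2c+p+q=dk$, and so
\begin{equation}\label{eq:net}
q-p=dk-2(c+p)\ge2\sigma,\qquad p+q=dk-2c\ge d(k-c)\ge d(p+\sigma).
\end{equation}
In the language of discharging, let every arc carry one unit of charge. Then every
inner vertex has a net outflow of at least $2\sigma$, and the acyclic set $R$
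conveys all of it to the new vertices.

\paragraph{Labels.}
Each vertex $v$ receives, for each group $i$, a label
$\ell_i(v)\in\{1,\dots,m,\infty\}$. First we fix how often each label is used. Let
$\nu$ be the largest integer for which $\theta=1-m\nu/r$ satisfies
$k\theta\ge p/2+\sigma/8$. By~\eqref{eq:par},
\begin{equation}\label{eq:theta}
\frac p2+\frac\sigma8\le k\theta\le\frac p2+\frac\sigma4 .
\end{equation}
Since $p\le k-\sigma$ and $m\ge8k/\sigma$, this gives $1/m\le\theta\le1/2$. Put
\[
n_v(j)=\nu=\frac{(1-\theta)r}{m}\quad(1\le j\le m),\qquad
n_v(\infty)=r-m\nu=\theta r .
\]
These are integers with sum $r$, and each is at least $r/(2m)$. Independently for
each vertex $v$, choose $(\ell_1(v),\dots,\ell_r(v))$ uniformly among the sequences
in which every label $j$ occurs exactly $n_v(j)$ times.

The vertices of $G_i$ will be ordered by their labels $\ell_i$. Informally, a path
climbs through the finite labels one step at a time, then passes to the label
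$\infty$, and from there on follows $R$. It can never return to its start.

\paragraph{Assignment rules.}
Each arc makes the following random choices, independently of the labels and of
the other arcs. Here $\rho_u$ is a fixed probability distribution on the labels,
to be defined in a moment.
\begin{itemize}
\item[(R1)] An arc of $C$ gets the \emph{type} $(j,j+1)$, where $j$ is uniform in
$\{1,\dots,m-1\}$.
\item[(R2)] An arc $uv$ of $R$ has three options. With probability $1/2$ it gets a
type as in (R1). With probability $h$ it gets the type $(j,\infty)$, where $j$ is
drawn from $\rho_u$. With probability $\gamma$ it gets no type and is called
\emph{spare}.
\item[(R3)] A spare arc joins one of the sets $F_0,\dots,F_r$. Each of
$F_1,\dots,F_{r-1}$ is chosen with probability $1/r$, and each of $F_0,F_r$ with
probability $1/(2r)$.
\item[(R4)] Every arc chooses a uniformly random order of the groups.
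\end{itemize}
An arc $uv$ of type $(j,j')$ \emph{asks for} the label $j$ at $u$ and the label
$j'$ at $v$. It is \emph{placed} in the first group $i$, in its own order, with
$\ell_i(u)=j$ and $\ell_i(v)=j'$. If there is no such group, the arc is
\emph{lost}.

We choose $\rho_v$ so that the load at $v$ is spread evenly over the groups. For an
inner vertex $v$ put
\[
P=c+\frac p2,\qquad Q=c+\frac q2,\qquad W=dk-\gamma(p+q)=P+Q+h(p+q).
\]
Thus $W$ is the expected number of arcs at $v$ that get a type. Leave aside the
arcs that leave $v$ and take the second option of (R2). Among the other arcs at
$v$, the expected number that ask for the label $j$ at $v$ is
\[
w(j)=\frac{[j\ge2]\,P+[j\le m-1]\,Q}{m-1}\quad(1\le j\le m),\qquad w(\infty)=hp .
\]
Note that $q>0$ by~\eqref{eq:net}. For every label $j$ define
\[
\rho_v(j)=\frac{1}{hq}\left(\frac{W\,n_v(j)}{r}-w(j)\right).
\]

\begin{claim}\label{cl:rho}
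The numbers $\rho_v(j)$ form a probability distribution. The expected number of
arcs at $v$ that ask for the label $j$ at $v$ is $Wn_v(j)/r$.
\end{claim}

\begin{proof}
The numbers sum to $(W-P-Q-hp)/(hq)=1$. We check that they are nonnegative. We have
$\gamma(p+q)\le\gamma dk=\sigma/32$, so $W\ge k$. Hence
$W\theta\ge k\theta\ge p/2\ge hp$ by~\eqref{eq:theta}, which deals with $j=\infty$.

For finite $j$ we use $W\le dk$, \eqref{eq:net} and~\eqref{eq:theta} to get
\begin{align*}
W(1-\theta)&\ge P+Q+\frac{p+q}{2}-\frac{\sigma}{32}-dk\theta\\
&\ge P+Q+\frac{d(p+\sigma)}{2}-\frac{\sigma}{32}-d\left(\frac p2+\frac\sigma4\right)
\ \ge\ P+Q+\frac{d\sigma}{8}.
\end{align*}
Since $P+Q\le dk$, \eqref{eq:par} gives $(P+Q)/(m-1)\le d\sigma/8$. Therefore
\[
\frac{Wn_v(j)}{r}=\frac{W(1-\theta)}{m}\ge\frac{P+Q}{m-1}\ge w(j).
\]
Finally, the expected number in the claim equals $w(j)+hq\rho_v(j)=Wn_v(j)/r$.
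\end{proof}

\paragraph{Expected loads.}
Let $\lambda=\exp(-r/(4m^2))$.

\begin{claim}\label{cl:exp}
Fix an inner vertex $v$ and condition on its labels. Then the outcomes of the arcs
at $v$ are independent, and each of these arcs is lost with probability at most
$\lambda$. Moreover, for every group $i$:
\begin{enumerate}[(a)]
\item the expected number of arcs at $v$ placed in group $i$ lies between
$(1-\lambda)W/r$ and $W/r$;
\item the expected number of arcs entering $v$ placed in group $i$ is at most
$(k-\sigma/8)/r$.
\end{enumerate}
\end{claim}

\begin{proof}
The outcome of an arc at $v$ depends only on its own choices and on the labels of
its other end. These ends are distinct because $G$ is simple, so the outcomes are
independent.

Consider an arc at $v$ with a given type, asking for the label $j$ at $v$. Let $A$
be the set of groups in which $v$ has the label $j$. Let $A'$ be the set of groups
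in which the other end has the label asked for there. The set $A$ is fixed, $A'$ is
a uniformly random set of a fixed size, and both have at least $r/(2m)$ elements.
So the arc is lost with probability
\[
\Pr(A\cap A'=\emptyset)\le\left(1-\frac{|A|}{r}\right)^{|A'|}\le\lambda .
\]
Permuting the groups in $A$ changes neither the distribution of $A'$ nor that of
the order chosen in (R4). Hence the arc is equally likely to be placed in each group
of $A$, and this probability lies between $(1-\lambda)/n_v(j)$ and $1/n_v(j)$. Now
(a) follows from Claim~\ref{cl:rho} with $j=\ell_i(v)$.

For (b), suppose first that $\ell_i(v)=\infty$. By~\eqref{eq:theta}, the expected
number is at most
\[
\frac{hp}{\theta r}\le\frac{k\theta-\sigma/8}{\theta r}\le\frac{k-\sigma/8}{r}.
\]
Suppose next that $\ell_i(v)$ is finite. By~\eqref{eq:theta},
$P\le k-\sigma-p/2\le k(1-\theta)-3\sigma/4$, and by~\eqref{eq:par},
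$P/(m-1)\le\sigma/8$. So the expected number is at most
\[
\frac{P}{(m-1)\nu}=\frac{P+P/(m-1)}{(1-\theta)r}
\le\frac{k(1-\theta)-5\sigma/8}{(1-\theta)r}\le\frac{k-\sigma/8}{r}.\qedhere
\]
\end{proof}

For an inner vertex $v$ we define two kinds of counts.
\begin{itemize}
\item For $1\le i\le r$, let $B_i(v)$ be the number of arcs entering $v$ that are
placed in group $i$, plus the number of arcs at $v$ that lie in $F_{i-1}\cup F_i$.
\item For $1\le j<r$, let $N_j(v)$ be the number of arcs at $v$ that are placed in
one of the groups $1,\dots,j$ or lie in $F_0\cup\dots\cup F_{j-1}$.
\end{itemize}

\begin{claim}\label{cl:lll}
With positive probability no arc is lost and every inner vertex $v$ satisfies
\begin{gather}
B_i(v)\le\tau_i-1\qquad(1\le i\le r),\label{eq:B}\\
N_j(v)+\deg^-_{F_j}(v)\le dk_j\le N_j(v)+\deg^+_{F_j}(v)\qquad(1\le j<r).\label{eq:N}
\end{gather}
\end{claim}

\begin{proof}
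Let $z=\gamma\sigma/(2r)$. For large $k$ we have
\[
z\ge\frac{k^{19/36}}{128d}\ge d,\qquad z+2\le\frac{\sigma}{16r},\qquad
\lambda dk\le1 .
\]
Fix $v$ and condition on its labels. By Claim~\ref{cl:exp}(b),
\[
\Ex B_i(v)\le\frac{k-\sigma/8}{r}+\frac{2\gamma dk}{r}
=\frac kr-\frac{\sigma}{16r}\le\frac kr-2-z<\tau_i-1-z .
\]
By Claim~\ref{cl:exp}(a), there is $\varepsilon_j\in[0,1]$ such that
\[
\Ex N_j(v)=\frac{jW}{r}+\frac{(j-\frac12)\gamma(p+q)}{r}-\varepsilon_j
=\frac{jdk}{r}-\frac{\gamma(p+q)}{2r}-\varepsilon_j .
\]
The expectations of $\deg^-_{F_j}(v)$ and $\deg^+_{F_j}(v)$ are $\gamma p/r$ and
$\gamma q/r$. By~\eqref{eq:net} we have $\gamma(q-p)/(2r)\ge2z$. Since
$jdk/r-d\le dk_j\le jdk/r$, it follows that
\begin{align*}
\Ex\big(N_j(v)+\deg^-_{F_j}(v)\big)&\le\frac{jdk}{r}-2z\le dk_j-z,\\
\Ex\big(N_j(v)+\deg^+_{F_j}(v)\big)&\ge\frac{jdk}{r}+2z-1\ge dk_j+z .
\end{align*}
Thus \eqref{eq:B} and~\eqref{eq:N} hold at $v$ unless one of at most $3r$ random
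variables differs from its expectation by more than $z$. Each of these variables is
a sum of $dk$ independent $0/1$ variables, one for each arc at $v$.

Let $E_v$ be the event that some arc at $v$ is lost, or that~\eqref{eq:B}
or~\eqref{eq:N} fails at $v$. Our estimates hold for every choice of the labels of
$v$. So Hoeffding's inequality and~\eqref{eq:par} give
\[
\Pr(E_v)\le dk\lambda+6r\exp\left(-\frac{2z^2}{dk}\right)
\le dk\exp\left(-\frac{k^{1/36}}{324}\right)
+6r\exp\left(-\frac{2k^{1/18}}{128^2d^3}\right).
\]
This decreases faster than any power of $k$. The event $E_v$ is determined by the
labels of $v$ and its neighbors and by the choices of the arcs at $v$. It is
therefore mutually independent of the events $E_w$ with $w$ at distance at least
$3$ from $v$. At most $(dk)^2$ other vertices are closer than that, so by the Local
Lemma all the events $E_v$ can be avoided. Every arc has an inner end, so in that
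case no arc is lost.
\end{proof}

\paragraph{Final loads.}
Fix an outcome as in Claim~\ref{cl:lll}. It remains to distribute the spare arcs.
Let $1\le j<r$. The set $F_j\subseteq R$ has no directed cycle. By~\eqref{eq:N} we
may apply Lemma~\ref{lem:sweep} to it, with $X$ the set of inner vertices and
$b(v)=dk_j-N_j(v)$. Let $S_j\subseteq F_j$ be the resulting set, and put
$S_0=\emptyset$ and $S_r=F_r$. For $1\le i\le r$, let $G_i$ consist of the arcs
placed in group $i$, the arcs of $S_i$, and the arcs of $F_{i-1}\setminus S_{i-1}$.
These subgraphs partition $E(G)$.

First consider degrees. For $1\le j<r$, an inner vertex $v$ has exactly
$N_j(v)+b(v)=dk_j$ arcs in $G_1\cup\dots\cup G_j$. The same formula holds trivially
for $j=0$ and $j=r$. Hence $v$ has degree exactly $d\tau_i$ in $G_i$.

Now order the vertices of $G_i$ by the value of $\ell_i$, with $\infty$ last, and
break ties by a topological order of $R$. Every arc placed in group $i$ goes from
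an earlier vertex to a later one. This is clear if its type consists of two
different labels. The only other type is $(\infty,\infty)$, and it is given only to
arcs of $R$. So each back edge of an inner vertex $v$ in $G_i$ is either a placed
arc entering $v$ or an arc of $F_{i-1}\cup F_i$. By~\eqref{eq:B} there are at most
$\tau_i-1$ of them. The vertices that are not inner have degree at most
$1\le\tau_i-1$.

Thus $G_i$ is $\tau_i$-light for every $i$, and Lemma~\ref{lem:light} completes the
proof of Proposition~\ref{prop:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:thr}]
If $M\ge1$ and all graphs in a class satisfy $\mad(G)\le M$, then by
Theorem~\ref{thm:main} the threshold of the class is at most $M+O(M^{8/9})$. For
arboricity at most $a$ we can take $M=2a$. By Euler's formula, a graph with $n$
vertices in a surface of Euler genus $g$ has average degree at most
$\min\{n-1,\,6+6g/n\}$. So for this surface we can take $M=\sqrt{6g}+6$.

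For the lower bounds, note that $K_n$ is regular of positive even degree when
$n\ge3$ is odd. Hence a class containing it has threshold at least $n$. The graph
$K_{2a-1}$ has arboricity at most $a$. By the Map Color Theorem~\cite{Ri}, a surface
of Euler genus $g$ admits an embedding of $K_n$ for some odd $n\ge\sqrt{6g}-O(1)$.
\end{proof}

\section{Algorithm}

We now prove Theorem~\ref{thm:alg}. The only step of Section~\ref{sec:prop} that is
not an explicit construction is the use of the Local Lemma, and there we apply the
algorithm of Moser and Tardos~\cite{MT}. Let the input graph have $n$ vertices and
let $k=\ceil{\Delta/d}$. Then $k\le n$, so the graph with the added pendant arcs has
size polynomial in $n$.

\subsection{Finding the subgraphs}

The result of~\cite{MT} that we need is the following. Suppose that $N$ events are
determined by finitely many independent variables, that each event has probability
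at most $\pi$ and shares variables with at most $D\ge1$ others, and that
$e\pi(D+1)\le1$. As long as some event holds, resample the variables of one such
event. Then the expected number of resamplings is at most $N$.

\begin{enumerate}[Step 1.]
\item Find an orientation with all indegrees at most $k-\sigma$ by a maximum flow
computation. Add the pendant arcs, and split the arcs into $C$ and $R$.
\item Compute the numbers $n_v(j)$ and the distributions $\rho_v$.
\item Sample the labels and the choices (R1)--(R4). While some event $E_v$ holds,
resample the labels of $v$ and its neighbors and the choices of the arcs at $v$.
\item Compute $S_1,\dots,S_{r-1}$ as in Lemma~\ref{lem:sweep}, and output the ordered
graphs $G_1,\dots,G_r$.
\end{enumerate}

Steps 1, 2 and 4 are deterministic and take polynomial time. In Step 3 we sample
only random permutations and distributions with rational probabilities of
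$O(\log n)$ bits, which takes expected polynomial time. Each event $E_v$ can be
tested in polynomial time. The proof of Claim~\ref{cl:lll} verifies the hypothesis
of~\cite{MT} with $D=(dk)^2$, so at most $n$ resamplings are needed in expectation.

\subsection{Coloring the subgraphs}

To color $G_i$, sort its edges by the position of the earlier end, and insert them
one at a time. When an edge $ux$ with earlier end $u$ is inserted, $u$ is the last
vertex of the current graph that has a later neighbor. So the argument of
Lemma~\ref{lem:light} turns a good coloring of the previous graph into a good
coloring of the current one. It consists of one splitting of the vertices and one
application of Vizing's extension lemma. The standard proof of that lemma exchanges
colors along alternating paths and runs in polynomial time~\cite{Sch}.

Finally, delete the pendant edges added in Step 1. The color classes form a
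partition of the input graph into $\ceil{\Delta/d}$ forests of maximum degree at
most $d$. This proves Theorem~\ref{thm:alg}.

\end{document}
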